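\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Yn}{\overline{Y}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[lemma]{Setup}
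\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\title[Rational maps of height three Gorenstein ideals]{Degree and birationality of rational maps defined by height three Gorenstein ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I\subset\kk[x_1,\dots,x_d]$ be a height three Gorenstein ideal, minimally generated by $n\ge d+2$ forms of one degree, over a field of characteristic zero. Suppose that its base scheme is empty, smooth, or more generally of log canonical threshold three. We prove a L\"uroth theorem: the rational map given by the generators of $I$ and the morphism given by the entries of its alternating presentation matrix determine the same subfield. This computes the degree of the map and the multiplicity of the special fiber ring separately, where only their product was known. Using the same self-duality of the syzygies, we also prove that every graded Artinian Gorenstein algebra of codimension three has the Sperner property, in any characteristic.
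\end{abstract}

\maketitle

\section{Introduction}

A generically finite rational map has two basic invariants: its degree and the degree of its image. Their product is the multiplicity of the \textit{saturated special fiber ring} of the base ideal \cite{BCD}, which Cid-Ruiz and Mukundan computed for Gorenstein ideals of height three \cite{CM}. The product does not decide whether the map is birational, nor does it give the multiplicity of the special fiber ring itself. In this paper we determine both factors.

\medskip

Let $R=\kk[x_1,\dots,x_d]$, with irrelevant ideal $\mm$, and let $I=(f_1,\dots,f_n)$ be a height three Gorenstein ideal minimally generated by $n$ forms of degree $\delta$. By \cite{BE}, $n$ is odd and the $f_i$ may be taken to be the signed submaximal pfaffians of an alternating matrix $\varphi$ of forms of degree $D$, where $2\delta=(n-1)D$. There are two maps attached to $\varphi$,
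$$
\F=(f_1:\cdots:f_n):\PP^{d-1}\dashrightarrow Y\subset\PP^{n-1},
\qquad
\G=(\varphi_{ij})_{i<j}:\PP^{d-1}\dashrightarrow X\subset\PP^{\binom n2-1},
$$
where $Y$ and $X$ are the closures of the images. If $n\ge d$ and $I$ satisfies $G_d$, that is, $\mu(I_\pp)\le\dim R_\pp$ for all $\pp\in V(I)$ of height less than $d$, then \cite[Corollary C]{CM} gives
\begin{equation}\label{eq_CM}
\deg(\F)\cdot\deg(Y)=D^{d-1}\sum_{i=0}^{\lfloor\frac{n-d}{2}\rfloor}\binom{n-2-2i}{d-2}.
\end{equation}

Later work computed all the projective degrees of $\F$ \cite{C} and bounded them without $G_d$ \cite{CPU}, but these numbers again involve only the product. For $D=1$ the map is birational \cite{KPU2}. For arbitrary $D$ there are upper bounds for $\deg(\F)$ \cite{CHS,CS}, and a birationality criterion that requires equations of the Rees algebra \cite{DHS}. The closest predecessor of our result concerns curves: Kustin, Polini and Ulrich \cite{KPU1} show that when a map from $\PP^1$ factors through a cover, a suitable Hilbert--Burch matrix is pulled back along that cover.

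\medskip

The map $\F$ factors through $\G$, so $\F$ fails to be birational whenever $\G$ does. Our main theorem says that nothing else contributes to $\deg(\F)$.

We need one assumption on the base scheme $Z=V(I)\subset\PP^{d-1}$. The pair $(\PP^{d-1},3Z)$ is \textit{log canonical} if $3v(I)\le a(v)$ for every divisorial valuation $v$, where $a(v)$ is the log discrepancy. This is no condition when $d=3$, and it means that $I$ is radical when $d=4$. It holds if $Z$ is smooth, or a local complete intersection with log canonical singularities \cite{EM}. It also implies $G_d$.

\begin{headthm}\label{thmA}
Let $\kk$ be an algebraically closed field of characteristic zero, and let $I\subset\kk[x_1,\dots,x_d]$ be a homogeneous ideal with $n=\mu(I)$. Suppose that:
\begin{enumerate}[(i)]
\item $I$ is Gorenstein of height three, with an alternating minimal presentation matrix $\varphi$ of forms of degree $D\ge1$.
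\item The pair $(\PP^{d-1},3Z)$ is log canonical.
\item Either $n\ge d+2$, or $n=d+1$ and the forms $\varphi_{ij}$, $i<j$, are linearly dependent.
\end{enumerate}
Then $\kk(Y)=\kk(X)$ inside $\kk(\PP^{d-1})$. In other words, every ratio of two entries of $\varphi$ is a rational function of the ratios $f_i/f_j$.
\end{headthm}

The conclusion is false for $n=d$ (Remark~\ref{rem_sharp}). We do not know whether (ii) can be weakened to $G_d$, or whether the extra condition for $n=d+1$ is needed.

The proof studies the trace of $\varphi^{-1}$ along $\F$. Playing traces of differential forms against the Cayley--Bacharach property is a known method in the study of degrees of irrationality (see \cite{BDELU}), and the description of fibers by rows of $\varphi$ comes from \cite{EU}. Here we take traces of forms with coefficients in syzygies, which controls the ramification along the exceptional divisor.

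\medskip

The first consequence is a formula for the multiplicity of the special fiber ring $\FF(I)=\bigoplus_q I^q/\mm I^q$. We write $I_1(\varphi)$ for the ideal of entries of $\varphi$.

\begin{headcor}\label{corB}
Under the hypotheses of Theorem~\ref{thmA},
$$
e\big(\FF(I)\big)=e\big(\FF(I_1(\varphi))\big)\sum_{i=0}^{\lfloor\frac{n-d}{2}\rfloor}\binom{n-2-2i}{d-2}.
$$
\end{headcor}

The second is that birationality depends only on the vector space spanned by the entries.

\begin{headcor}\label{corC}
Under the hypotheses of Theorem~\ref{thmA}, $\G$ is a finite morphism and:
\begin{enumerate}[(i)]
\item $\deg(\F)=\deg(\G)$. This number divides $D^{d-1}$ and is at most $D^{d-1}/\big(\mu(I_1(\varphi))-d+1\big)$.
\item $\F$ is birational onto its image if and only if $\G$ is. In particular, this holds if $I_1(\varphi)=\mm^D$.
\end{enumerate}
\end{headcor}

Theorem~\ref{thmA} rests on the self-duality of the syzygy sheaf of $I$. In three variables the same duality has a second, independent consequence, with no restriction on the degrees of the generators or on the field.

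\begin{headthm}\label{thmD}
Let $\kk$ be any field and let $A$ be a graded quotient of $\kk[x_1,x_2,x_3]$.
\begin{enumerate}[(i)]
\item If $A$ has no socle in degrees $\le2i$, then $\dim(A_1U)\ge\dim(U)$ for every subspace $U\subset A_i$.
\item If $A$ is Artinian Gorenstein, then it has the Sperner property: every ideal of $A$ is generated by at most $\max_j\dim(A_j)$ elements.
\end{enumerate}
\end{headthm}

Part (ii) would follow from the weak Lefschetz property. In codimension three that property holds for complete intersections in characteristic zero \cite{HMNW} and can fail in positive characteristic. Whether it holds for all Gorenstein algebras in characteristic zero is a well-known question \cite{BMMNZ}, which we do not settle. We know of no earlier proof of (ii).

\medskip

Section~\ref{sec_main} contains the proof of Theorem~\ref{thmA}, Section~\ref{sec_app} the proofs of the corollaries, and Section~\ref{sec_sperner} the proof of Theorem~\ref{thmD}.

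\section{The function field of the image}\label{sec_main}

This section has three parts. We first describe the graph of $\F$, then study its ramification along the exceptional divisor, and finally compute the trace of $\varphi^{-1}$.

\begin{setup}\label{setup}
Let $\kk$ be algebraically closed of characteristic zero. Assume conditions (i) and (ii) of Theorem~\ref{thmA} and $n>d$. Thus $n\ge5$ and $\delta>D$. We use the following notation.
\begin{enumerate}[(i)]
\item $\PP=\PP^{d-1}$, $L=\kk(\PP)$, $K=\kk(Y)$, and $\Yn$ is the normalization of $Y$.
\item $\Gamma\subset\PP\times\PP^{n-1}$ is the graph of $\F$, that is, the blow-up of $Z$. The hyperplane classes of the factors are $H$ and $H'$, and the exceptional divisor is $E\sim\delta H-H'$.
\item $V=\kk^n$, and $\varphi$ is viewed as an alternating form on $V$ with values in $R_D$. The vector of coordinates on $\PP^{n-1}$ is $y$.
\item $\Q$ is the cokernel of $y:\OO(-1)\to V\otimes\OO$ on $\PP^{n-1}$, and $\M=\Q^*$. Their pullbacks have the same names, and $Q=(V\otimes K)/Ky$ is the generic fiber of $\Q$ on $Y$.
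\end{enumerate}
\end{setup}

Since $\varphi y=0$ on $\Gamma$, the matrix $\varphi$ induces an alternating map $\varphi:\Q\to\M(DH)$. The vector of submaximal pfaffians equals $y$ times an equation of $E$, so the pfaffian of this map is an equation of $E$. Its inverse $\varphi^{-1}$ is therefore a section of $(\wedge^2\Q)(-DH)$ over $\Gamma\setminus E=\PP\setminus Z$.

\subsection{The graph and the syzygy sheaf}

\begin{lemma}\label{lem_graph}
The following statements hold:
\begin{enumerate}[(i)]
\item $I$ satisfies $G_d$ and $\F$ is generically finite. If $d\ge4$, then $I$ is radical.
\item $\Gamma$ is a normal local complete intersection, defined by $\varphi y=0$. The divisor $E$ is reduced, and each of its components dominates a component of $Z$.
\item $\omega_\Gamma(2H')\cong\OO_\Gamma((2\delta-d)H)$, and $\Gamma$ has canonical singularities.
\item $Y$ lies on no quadric, and $I^2$ is unmixed.
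\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\pp\in Z$ be a point of codimension $c$, and write $\mu(I_\pp)=2h+1$. The structure theorem gives $I_\pp\subset\pp^h$. The $\pp$-adic valuation has log discrepancy $c$, so $3h\le c$. Hence $\mu(I_\pp)\le c$, with equality only for $c=3$.

If $c=3$ and $I_\pp$ is not the maximal ideal, then $I_\pp\subset(u_1,u_2,u_3^2)$ for some regular parameters $u_i$. The monomial valuation with weights $(2,2,1)$ then has $v(I)\ge2$ and $a(v)=5$, which is excluded. So for $d\ge4$ the unmixed ideal $I$ is radical. Generic finiteness follows from $G_d$ \cite[\S2]{CM}.

(ii) Under $G_d$, the kernel of the map from $\Sym(I)$ to the Rees algebra is $H^0_\mm(\Sym(I))$ \cite[\S2]{CM}. Thus $\Gamma$ is defined by $\varphi y=0$. As $y^{\mathsf T}\varphi y=0$, locally on $\PP^{n-1}$ only $n-1$ of these equations are needed, and $n-1$ is the codimension of $\Gamma$.

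The fiber of $E$ over $\pp$ has dimension $\mu(I_\pp)-1$. By the proof of (i), the components of $E$ lie over the generic points of $Z$, where we blow up the maximal ideal of a regular local ring. So $E$ is reduced and $\Gamma$ is regular in codimension one, hence normal.

(iii) A computation in codimension one gives $K_\Gamma=-dH+2E$. The discrepancy of $v$ over $\Gamma$ is then $a(v)-1-2v(I)$. This is nonnegative if $v(I)=0$, and it is at least $v(I)-1\ge0$ otherwise.

(iv) The Kustin--Ulrich complex $\mathcal D^2_\bullet(\varphi)$ is a free complex of length two with zeroth homology $\Sym_2(I)$, and it is acyclic on the punctured spectrum (\cite{KU}; see \cite[\S2.1]{CM}). By the acyclicity lemma it is a resolution. So $\Sym_2(I)$ has positive depth, and hence $\Sym_2(I)\cong I^2$. Thus there is no quadratic relation among the $f_i$, and $I^2$ is perfect.
\end{proof}

By normality there is a morphism $\pi:\Gamma\to\Yn$. A prime divisor of $\Gamma$ is \textit{contracted} if its image is not a divisor. The next lemma lets us disregard such divisors.

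\begin{lemma}\label{lem_extend}
Let $b\in\{0,D\}$ and let $\mathcal V$ be a vector bundle on $\Yn$. A rational section of $\pi^*\mathcal V(bH)$ is regular if it is regular along every prime divisor that is not contracted.
\end{lemma}

\begin{proof}
It suffices to show that $\pi_*\OO_\Gamma(bH)$ is reflexive. Set $a=2\delta-d-b\ge(n-2)D-d$. Locally on $\PP^{n-1}$, the sheaf $\OO_\Gamma$ has a Koszul resolution whose $r$-th term is a sum of copies of $\OO(-rDH)$. For $i>0$, the only possible contribution to $R^i\pi_*\OO_\Gamma(aH)$ comes from $H^{d-1}(\PP,\OO(a-rD))$ with $r=d-1-i\le d-2$. This group vanishes because $n>d$. Grothendieck duality and Lemma~\ref{lem_graph}(iii) now give
$$
\pi_*\OO_\Gamma(bH)\cong\mathcal Hom\big(\pi_*\OO_\Gamma(aH),\,\omega_{\Yn}(2)\big),
$$
which is reflexive.
\end{proof}

\begin{lemma}\label{lem_sections}
We have $H^0(\PP\setminus Z,\wedge^2\Q)=\wedge^2V\oplus R_D\,\varphi^{-1}$.
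\end{lemma}

\begin{proof}
All cohomology is taken on $\PP\setminus Z$. Since $I$ has grade three, $H^0(\OO(t))=R_t$ and $H^1(\OO(t))=0$. The sequence $0\to\M\to V^*\otimes\OO\to\OO(\delta)\to0$ gives $H^1(\M(t))=[R/I]_{t+\delta}$.

As $\Q\cong\M(D)$ and $D<\delta$, we get $H^0(\Q(-\delta))=0$ and $H^1(\Q(-\delta))=R_D$. The sequence
$$
0\to\Q(-\delta)\to\wedge^2V\otimes\OO\to\wedge^2\Q\to0
$$
then shows that $\wedge^2V$ injects into $H^0(\wedge^2\Q)$ with codimension $\dim R_D$.

It remains to see that the sum is direct. Suppose that $g\varphi^{-1}\in\wedge^2V$ for some $g\in R_D$. Then the map $g:\M\to\M(D)$ factors through $V\otimes\OO$. So $g$ annihilates $H^1_*(\M)=R/I$, and $g\in I_D=0$.
\end{proof}

\subsection{Ramification along the exceptional divisor}

Let $\Tr:L\to K$ be the trace. The pullback of a nonzero rational section $\theta$ of $\omega_{\Yn}(2)$ is, by Lemma~\ref{lem_graph}(iii), a homogeneous rational function $\rho$ of degree $2\delta-d$. On homogeneous rational functions of this degree define
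$$
T(g)=\rho\,\Tr(g/\rho).
$$
This operator is $K$-linear and does not depend on $\theta$.

\begin{lemma}\label{lem_T}
The operator $T$ maps $R_{2\delta-d}$ to itself.
\end{lemma}

\begin{proof}
Choose resolutions $\Gamma'\to\Gamma$ and $Y'\to\Yn$ with a morphism $\Gamma'\to Y'$. Since $\Gamma$ is canonical, $R_{2\delta-d}=H^0(\Gamma',\omega_{\Gamma'}(2H'))$. On this space, $T$ is the trace of differential forms to $H^0(Y',\omega_{Y'}(2))$ followed by pullback.
\end{proof}

\begin{notation}\label{not_local}
Let $\eta$ be the generic point of a prime divisor of $\Yn$. As $\Gamma$ is irreducible, $\pi$ is finite over $\eta$. Complete $\OO_{\Yn,\eta}$ and extend its residue field to an algebraic closure $\kappa$. Then $\pi$ becomes
$$
A=\kappa[[t]]\longrightarrow B=\prod_i\kappa[[s_i]],\qquad t=s_i^{r_i}.
$$
We call the factors the \textit{branches} over $\eta$. The $i$-th branch comes from a prime divisor of $\Gamma$ with ramification index $r_i$, and it has a center $p_i\in\PP(\kappa)$. It is \textit{exceptional} if that divisor lies in $E$. We dehomogenize by a linear form that vanishes at no $p_i$.

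Take $\theta$ to be a generator at $\eta$. Then $\rho$ has order $r_i-1$ on the $i$-th branch, so it generates the different. Hence the functional
$$
\lambda:B/tB\to\kappa,\qquad\lambda(b)=\Tr(b/\rho)\bmod t,
$$
is well defined, and the pairing $\lambda(bb')$ is perfect.

On a branch that is not exceptional, $\varphi^{-1}$ is regular. On an exceptional branch the pfaffian of $\varphi$ on $\Q$ has order one, since $E$ is reduced. So $N_i=\ker\varphi(p_i)\subset\kappa^n$ has dimension three. If $w,w'\in N_i$ give a basis of $N_i/\kappa y$, the normal form of an alternating form over $\kappa[[s_i]]$ yields
\begin{equation}\label{eq_polar}
\varphi^{-1}=c_i\,s_i^{-1}\,w\wedge w'+(\text{regular}),\qquad c_i\in\kappa^*.
\end{equation}
\end{notation}

\begin{lemma}\label{lem_CB}
Use Notation~\ref{not_local} and set $a_0=(d-1)D-d$.
\begin{enumerate}[(i)]
\item If $a>a_0$, then $R_a$ spans $B/tB$ over $\kappa$.
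\item If $a\ge a_0$, and $b\in B$ vanishes at some $p_i$ and satisfies $\lambda(bR_a)=0$, then $b\in tB$.
\end{enumerate}
\end{lemma}

\begin{proof}
The scheme $\Spec(B/tB)$ is a closed subscheme of the fiber of $\Gamma\to\PP^{n-1}$ over the given $\kappa$-point. That fiber is finite and is cut out in $\PP_\kappa$ by the forms $\varphi y$ of degree $D$. So it lies in a finite complete intersection $W$ of $d-1$ such forms.

The coordinate ring of $W$ is Gorenstein with $a$-invariant $a_0$. Thus the space of functionals on $H^0(\OO_W(a))$ that kill $R_a$ is zero for $a>a_0$. For $a=a_0$ it is spanned by a generator of $\omega_W$; this is the Cayley--Bacharach theorem \cite{EGH}. Part (i) follows. In (ii), the functional $\lambda(b\,\cdot)$ does not generate $\omega_W$ at $p_i$, so it is zero. Since the pairing is perfect, $b\in tB$.
\end{proof}

The next proposition is the central step. It shows that an exceptional branch of small ramification index constrains all the other branches.

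\begin{proposition}\label{prop_branches}
Suppose that the first branch over $\eta$ is exceptional, with ramification index $r\le n-d$. Then
$$
\varphi(w,v)^r\in tB\qquad\text{for all }w\in N_1\text{ and }v\in V.
$$
In particular, all branches over $\eta$ are exceptional, and $N_i=N_1$ for all $i$.
\end{proposition}

\begin{proof}
Set $a=2\delta-d-rD=(n-1-r)D-d\ge a_0$, and take $g\in R_a$. In new variables $z=(z_1,\dots,z_n)$ consider
$$
\sigma(z)=g\,\varphi(z,v)^r.
$$
This is a form of degree $r$ in $z$ with coefficients in $R_{2\delta-d}$, and it is killed by $\sum f_j\,\partial/\partial z_j$. Apply $T$ to its coefficients. By Lemma~\ref{lem_T} and the $K$-linearity of $T$, the form $T\sigma$ has the same properties.

Let $(\OO,\pp)$ be the local ring of $\PP$ at the generic point of the component of $Z$ under the first branch. In a suitable basis of $\OO^n$, the matrix $\varphi$ is the direct sum of a $3\times3$ block with entries in $\pp$ and an invertible block. In this basis $f=(u_1,u_2,u_3,0,\dots,0)$, where the $u_j$ generate $I\OO=\pp$. Let $\N\subset\OO^n$ be the span of the first three basis vectors.

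We claim that the restriction of $T\sigma$ to $\N$ has coefficients in $\pp^r$. If it is nonzero, its $\pp$-adic initial form is a polynomial of some bidegree $(m,r)$ in $(u_1,u_2,u_3;z_1,z_2,z_3)$. It is killed by $\sum u_j\,\partial/\partial z_j$, so it is a highest weight vector of weight $m-r$ in a finite-dimensional representation of $\mathfrak{sl}_2$. Therefore $m\ge r$, as claimed.

Lift $w\in N_1$ to $\tilde w\in\N\otimes\kappa[[s_1]]$. By the claim, $s_1^r$ divides
$$
(T\sigma)(\tilde w)=\rho\cdot\Tr(\sigma/\rho)(\tilde w).
$$
Since $\rho$ has order only $r-1$, the second factor vanishes modulo $s_1$. This says that $\lambda\big(g\,\varphi(w,v)^r\big)=0$. It holds for every $g\in R_a$, and $\varphi(w,v)$ vanishes at $p_1$. So Lemma~\ref{lem_CB}(ii) gives $\varphi(w,v)^r\in tB$.

It follows that $\varphi(p_i)$ kills $N_1$ for every $i$, which gives the last assertion.
\end{proof}

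\subsection{The trace of the inverse matrix}

For $g\in R_D$, the tensor $g\varphi^{-1}$ has degree zero, so it lies in $\wedge^2Q\otimes_KL$. Define
$$
\tau(g)=\Tr(g\varphi^{-1})\in\wedge^2Q.
$$

\begin{proposition}\label{prop_tau}
There are linear maps $\tau_0:R_D\to\wedge^2V$ and $\tau_1:R_D\to R_D$ such that
$$
\tau(g)=\tau_0(g)+\tau_1(g)\,\varphi^{-1}\qquad\text{in }\wedge^2Q\otimes_KL.
$$
\end{proposition}

\begin{proof}
View $\tau(g)$ as a rational map $\M\to\Q$, and consider the rational section $\varphi\circ\tau(g)$ of $\mathcal End(\M)(DH)$. We check that it is regular on the branches over each $\eta$.

Suppose first that all exceptional branches have $r_i\ge2$. Then $\Tr(s_i^{-1}\kappa[[s_i]])\subset A$ on each of them, so $\tau(g)$ is regular at $\eta$ by \eqref{eq_polar}.

Otherwise Proposition~\ref{prop_branches} applies with $r=1$. All branches have the same kernel, so \eqref{eq_polar} shows that the polar part of $\tau(g)$ is a multiple of $t^{-1}w\wedge w'$. Moreover $\varphi w$ and $\varphi w'$ are divisible by $t$. Hence $\varphi\circ\tau(g)$ is regular.

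By Lemma~\ref{lem_extend}, $\varphi\circ\tau(g)$ is regular on $\Gamma$. So $\tau(g)$ is regular on $\PP\setminus Z$, and Lemma~\ref{lem_sections} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The inclusion $\kk(Y)\subset\kk(X)$ is clear. Suppose that $h=\tau_1(g)\ne0$ for some $g$. Then $h\varphi^{-1}=\tau(g)-\tau_0(g)$ is defined over $K$, and so is its inverse. Thus every $\varphi_{ij}/h$ lies in $K$, which proves the theorem. We now assume that $\tau_1=0$ and derive a contradiction.

\smallskip
\textit{Step 1: a trace identity.}
Define $\Theta:\wedge^2V\to\wedge^2V$ by $\Theta(\xi)=\tau_0(\varphi(\xi))$. For $\xi\in\wedge^2V\otimes K$, the image of $\Theta(\xi)$ in $\wedge^2Q$ is $\Tr(\varphi(\xi)\varphi^{-1})$. Since $\varphi(y\wedge v)=0$, we obtain $\Theta(y\wedge v)\wedge y=0$ on $Y$ for all $v\in V$. These equations are quadratic in $y$, so by Lemma~\ref{lem_graph}(iv) they hold for all $y\in V$.

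By symmetry in $y$ and $v$, the vector $\Theta(y\wedge v)$ is a multiple of $y\wedge v$. The cone of decomposable vectors is irreducible and spans $\wedge^2V$, so $\Theta$ is a scalar $c$. Hence
\begin{equation}\label{eq_design}
\Tr\big(\varphi(\xi)\,\varphi^{-1}\big)=c\,\xi\qquad\text{for all }\xi\in\wedge^2Q.
\end{equation}
Taking the trace of both sides as endomorphisms of $\wedge^2Q$ gives $c\binom{n-1}2=\pm\frac{n-1}2[L:K]$. Thus $c\ne0$.

In particular $\xi\mapsto\varphi(\xi)$ is injective on $\wedge^2V$, so the forms $\varphi_{ij}$, $i<j$, are linearly independent. This settles the case $n=d+1$. From now on $n\ge d+2$.

\smallskip
\textit{Step 2: the case $d=3$.}
Here $\F$ is a finite morphism and $\varphi^{-1}$ is regular. Let $S$ be the normalization of $Y$ in a Galois closure of $L/K$. The $K$-embeddings of $L$ give finite morphisms $q_i:S\to\PP^2$. By \eqref{eq_design}, the composite
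$$
\wedge^2\Q\longrightarrow\bigoplus_iq_i^*\OO(D)\longrightarrow\wedge^2\Q
$$
of the maps defined by the $q_i^*\varphi$ and the $q_i^*\varphi^{-1}$ is multiplication by $c$. By the Krull--Schmidt theorem \cite{At}, $\wedge^2\Q$ is a direct sum of ample line bundles on $S$. So its second Chern character is positive. On the other hand,
$$
\mathrm{ch}_2(\wedge^2\Q)=(n-3)\,\mathrm{ch}_2(\Q)+\tfrac12c_1(\Q)^2=\tfrac{4-n}2\,(H')^2<0,
$$
a contradiction.

\smallskip
\textit{Step 3: for $d\ge4$, every exceptional branch has $r_i\ge3$.}
Suppose that an exceptional branch over some $\eta$ has index at most $2\le n-d$. By Proposition~\ref{prop_branches}, all branches over $\eta$ are exceptional with a common kernel $N$. Take $w,w'$ as in \eqref{eq_polar} and $v\in\kappa^n\setminus N$.

On each branch, $\varphi(w,v)\varphi^{-1}$ is regular and its value at the closed point is a multiple of $w\wedge w'$. The trace of a regular element, modulo $t$, is the sum of its values weighted by the $r_i$. Therefore \eqref{eq_design} makes $c\,w\wedge v$ a multiple of $w\wedge w'$ in $\wedge^2(\kappa^n/\kappa y)$. This is false, because $v\notin N$.

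\smallskip
\textit{Step 4: conclusion for $d\ge4$.}
By Lemma~\ref{lem_CB}(i), there is $g\in R_{2\delta-d}$ with $g'=T(g)\ne0$. By Lemma~\ref{lem_T}, $g'\in R_{2\delta-d}$. On every branch $g'$ is divisible by $\rho$. So by Step 3, it vanishes to order at least two along each component of $E$ that is not contracted.

Choose $u\in R_d$ vanishing on no component of $Z$. Then $ug'$ is a rational section of $\OO_\Gamma(2\delta H-2E)=\OO_\Gamma(2H')$, and by Lemma~\ref{lem_extend} it is regular. Hence $g'$ vanishes to order at least two along every component of $E$. By Lemma~\ref{lem_graph}, this means that $g'\in I^{(2)}=I^2$. But $I^2$ has no nonzero element of degree $2\delta-d$. This contradiction completes the proof.
\end{proof}

\section{Some applications}\label{sec_app}

We now combine Theorem~\ref{thmA} with \eqref{eq_CM}. If all entries of $\varphi$ vanished at a point of $\PP^{d-1}$, then $I$ would need $n>d$ generators there, contrary to $G_d$. So $\G$ is a finite morphism, and
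\begin{equation}\label{eq_G}
\deg(\G)\cdot\deg(X)=D^{d-1}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{corB}]
The rings $\FF(I)$ and $\FF(I_1(\varphi))$ are the homogeneous coordinate rings of $Y$ and $X$. Theorem~\ref{thmA} gives $\deg(\F)=\deg(\G)$. Now divide \eqref{eq_CM} by \eqref{eq_G}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
The variety $X$ has dimension $d-1$ and spans a linear space of dimension $\mu(I_1(\varphi))-1$. Hence $\deg(X)\ge\mu(I_1(\varphi))-d+1$, and (i) follows from Theorem~\ref{thmA} and \eqref{eq_G}. Part (ii) follows from (i), since $\G$ is a Veronese embedding when $I_1(\varphi)=\mm^D$.
\end{proof}

\begin{remark}\label{rem_sharp}
Let $n=d=5$ and let $\varphi$ be a general alternating matrix of quadrics. Then $Z$ is a smooth curve and $Y=\PP^4$, so $\deg(\F)=16$ by \eqref{eq_CM}. However, ten general quadrics map $\PP^4$ birationally onto its image. Thus Theorem~\ref{thmA} does not extend to $n=d$.
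\end{remark}

\section{The Sperner property}\label{sec_sperner}

In this section $R=\kk[x_1,x_2,x_3]$ and $\kk$ has any characteristic. It is enough to prove Theorem~\ref{thmD} after extending scalars, so we assume that $\kk$ is algebraically closed.

The first lemma uses the two presentations of a self-dual syzygy bundle, as Lemma~\ref{lem_sections} did, together with Hoppe's method of testing semistability on exterior powers \cite{Ho}.

\begin{lemma}\label{lem_semistable}
Let $R/I$ be graded Artinian Gorenstein of socle degree $2i+1$, with $I_i=0$. Let $\E$ be the syzygy bundle of $I$ on $\PP^2$, twisted by $i+2$. Then $\E$ has no subsheaf of positive degree.
\end{lemma}

\begin{proof}
The minimal resolution of $R/I$ is self-dual with last shift $2i+4$. It gives exact sequences
$$
0\to\OO(-i-2)\to\LL^*\to\E\to0,\qquad0\to\E\to\LL\to\OO(i+2)\to0,
$$
where $\LL$ is a sum of line bundles. All syzygies of $I$ have degree at least $i+2$, so no summand of $\LL^*$ has positive degree. Taking exterior powers and twisting, we get
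\begin{gather*}
0\to(\wedge^{s-1}\E)(-i-3)\to(\wedge^s\LL^*)(-1)\to(\wedge^s\E)(-1)\to0,\\
0\to(\wedge^{s-1}\E)(-i-3)\to(\wedge^{s-1}\LL)(-i-3)\to(\wedge^{s-2}\E)(-1)\to0.
\end{gather*}
By the first sequence, $H^0((\wedge^s\E)(-1))$ injects into $H^1((\wedge^{s-1}\E)(-i-3))$. By the second, this group is a quotient of $H^0((\wedge^{s-2}\E)(-1))$. Induction from $s=-1,0$ gives $H^0((\wedge^s\E)(-1))=0$ for all $s$. The determinant of a subsheaf of rank $s$ and positive degree would give a nonzero element of this group.
\end{proof}

The reduction to $I_i=0$ below follows the one made for the weak Lefschetz property in \cite{BMMNZ}. The passage from (i) to (ii) is known \cite{HWW}; we include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thmD}]
(i) For a nonzero functional $\Phi$ on $R_{2i+1}$, let $A^\Phi=R/I^\Phi$ be the Gorenstein algebra with $I^\Phi_j=\{g\in R_j\mid\Phi(gR_{2i+1-j})=0\}$. By the socle hypothesis, in degrees $i$ and $i+1$ the module $A$ embeds in $\bigoplus A^\Phi$, where $\Phi$ runs through a basis of $A_{2i+1}^*$.

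The required inequality passes to submodules. It also passes to direct sums, by intersecting $U$ with one summand and projecting it to the other. So we may assume that $A=A^\Phi=R/I$. Suppose that $\dim(A_1U)<\dim(U)$.

If $0\ne g\in I_i$, choose $p\in\kk^3$ with $g(p)\ne0$. Using multiples of $g$, lift $U$ to a subspace of $R_i$ that vanishes at $p$. Now add evaluation at $p$ to $\Phi$. This does not change $\Phi$ on $UR_{i+1}$, so it preserves both dimensions. Pairing with $gR_1$ shows that the new $I_i$ consists of the elements of the old one that vanish at $p$. Repeating this, we may assume that $I_i=0$.

Let $W$ be the kernel of $U\otimes R_1\to A_{i+1}$, so that $\dim(W)>2\dim(U)$. Then
$$
\N=\ker\big(W\otimes\OO(1)\to U\otimes\OO(2)\big)
$$
has degree at least $\dim(W)-2\dim(U)>0$. Multiplication $W\to I_{i+1}$ induces a map $\N\to\E$. Its kernel lies in the kernel of $W_0\otimes\OO(1)\to R_i\otimes\OO(2)$, where $W_0$ is the space of linear syzygies of $\mm^i$. Since $\mm^i$ has a linear resolution, the latter kernel is a trivial bundle. So the kernel of $\N\to\E$ has degree at most zero, and the image has positive degree. This contradicts Lemma~\ref{lem_semistable}.

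(ii) Let $e$ be the socle degree of $A$ and $h_j=\dim(A_j)$. Passing to the ideal of initial forms cannot decrease the number of generators, so it suffices to treat a homogeneous ideal $J$. Then
$$
\mu(J)=\sum_j\big(\dim(J_j)-\dim(A_1J_j)\big).
$$
By (i), the terms with $2j<e$ are nonpositive. For $2j\ge e$, apply (i) to $U=(A_1J_j)^\perp\subset A_{e-j-1}$. Since $A_1U\subset J_j^\perp$, we get $h_{j+1}-\dim(A_1J_j)\le h_j-\dim(J_j)$. So the $j$-th term is at most $h_j-h_{j+1}$. Summing gives $\mu(J)\le h_{\lceil e/2\rceil}$.
\end{proof}

\end{document}
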